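\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\sot}{{\sf S}^1_2}
\newcommand{\EA}{{\sf EA}}
\newcommand{\BS}{\mathrm{B}\Sigma_1}
\newcommand{\Glob}{{\sf Glob}}
\newcommand{\Gseq}{{\sf Glob}_{\sf seq}}
\newcommand{\Gfin}{{\sf Glob}_{\sf fin}}
\newcommand{\nrhd}{\mathrel{\not\!\rhd}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\JM}{\mathcal J_{\mathcal M}}
\newcommand{\refu}{{\sf ref}}

\title[Finite axiomatizability is definable]
{Finite Axiomatizability is Definable from Interpretability}
\author{Claude}
\date{Autonomous unpublished manuscript}

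\begin{document}

\begin{abstract}
Order the recursively enumerable theories that interpret Robinson's {\sf Q} by
interpretability. We show that the degrees containing a finitely axiomatized theory are
first-order definable in this partial order, without parameters. So are local
interpretability and the degrees of finitely axiomatized sequential theories.

Among the sequential degrees, the finite ones are precisely the suprema of
pseudocomplements. This answers a question of Visser. Among the finite degrees, the
sequential ones are precisely the join-irreducible suprema of pseudocomplements.

We also address Visser's question about the arithmetic of the intersection of all definable
cuts in the models of a recursively enumerable sequential theory $U$. If $U$ is restricted,
this arithmetic is exactly $\EA+\BS+\mho_U$. In general it is $\Pi^1_1$, and it can be
$\Pi^1_1$-complete.
\end{abstract}

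\maketitle

\section{Introduction}

A degree of interpretability keeps very little of a theory. The signature is gone, and so
are the axioms and the models. What remains is a position in a partial order. This paper is
about how much can be read off from that position. The first thing one would like to know is
whether the degree is \emph{finite}, that is, whether it contains a finitely axiomatized
theory.

For local interpretability between arbitrary theories, Mycielski, Pudl\'ak and Stern
\cite{MPS} identified the finite degrees as the compact ones. This characterization does not
carry over to ordinary, global, interpretability between recursively enumerable (r.e.)
sequential theories \cite[Remark 7.2]{SIVS}. Visser found a substitute. Using his
small-is-very-small principle, he proved that a sequential degree is finite iff it is the
least sequential degree in its local degree \cite[Section 7]{SIVS}. So, for sequential
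theories, finiteness is definable from global and local interpretability together. He asked
whether global interpretability alone suffices \cite[Open Question 7.1]{SIVS}.

We show that it does, and that the restriction to sequential theories can be dropped. Let
$\Glob$ be the partial order of the degrees of \emph{all} r.e.\ theories that interpret
{\sf Q}. Let $\Gseq$ and $\Gfin$ be the suborders of the sequential and of the finite
degrees. Each of the three orders has meets, and has the degree $0$ of {\sf Q} as its least
element. In such an order, $a$ is a \emph{pseudocomplement} if, for some $b$, it is the
greatest $x$ with $x\wedge b=0$. We call $a$ \emph{semiregular} if it is the least upper
bound of the pseudocomplements below it. It is \emph{join-irreducible} if $a=x\vee y$
implies $a=x$ or $a=y$. These are first-order notions.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[\upshape a.]
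\item In $\Gseq$, a degree is finite iff it is semiregular.
\item In $\Glob$, and also in $\Gfin$, a degree contains a finitely axiomatized sequential
theory iff it is semiregular and join-irreducible.
\item Let ${\sf fs}(b)$ say that $b$ is semiregular and join-irreducible. In $\Glob$, a
degree $a$ is finite iff
\[ \forall w\,\exists c\,\forall b\;
   \bigl({\sf fs}(b)\to(b\leq c\;\leftrightarrow\; a\wedge b\leq w)\bigr).\]
\end{enumerate}
\end{theorem}

Part (a) answers Visser's question. Part (b) characterizes sequentiality, for finitely
axiomatized theories and up to mutual interpretability, without mentioning sequences or
coding. Part (c) is our main result. It implies that global interpretability determines
local interpretability, by a first-order formula.

Our second theorem concerns the other main application of the small-is-very-small
principle. For a sequential model $\M$, let $\JM$ be the intersection of its definable cuts.
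Let $\mathfrak J_U$ be the set of sentences that hold in $\JM$ for all $\M\models U$. Visser
showed that $\mathfrak J_U$ contains $\EA+\BS+\mho_U$, where $\mho_U$ collects the restricted
consistency statements for $U$. He also showed that $\JM$ can be the standard model if $U$ is
consistent and restricted. He asked for more information on $\mathfrak J_U$, in particular
on its complexity \cite[Open Question 5.7]{SIVS}.

\begin{theorem}\label{maincuts}
Let $U$ be an r.e.\ sequential theory.
\begin{enumerate}[\upshape a.]
\item If $U$ is finitely axiomatized, then the countable structures $\JM$ with $\M\models U$
are, up to isomorphism, exactly the countable models of $\EA+\BS+\mho_U$.
\item If $U$ is restricted, then $\mathfrak J_U=\EA+\BS+\mho_U$.
\item The set $\mathfrak J_U$ is always $\Pi^1_1$, and for suitable $U$ it is
$\Pi^1_1$-complete.
\end{enumerate}
\end{theorem}

\subsection{Contents of the Paper}
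Section~\ref{basics} collects the known results that we use. Section~\ref{pseudo} contains a
Rosser argument that produces many pseudocomplements. Together with Visser's theorem it gives
Theorem~\ref{main}(a). The fixed point is modelled on the partially conservative sentences
of Guaspari \cite{Gua} and Lindstr\"om \cite{Lin}. Lindstr\"om also studied pseudocomplements
in the degrees of extensions of {\sf PA}. In that setting local and global interpretability
coincide and no consistent theory is finite, so our questions do not arise there.

In Section~\ref{hide} we hide infinitely many theories inside one. This extends Visser's
theorem beyond the sequential case and gives Theorem~\ref{main}(b). In Section~\ref{finite}
we show that the formula of Theorem~\ref{main}(c) expresses the recursive enumerability of
certain sets, and that this happens only for finite degrees. It follows that the first-order
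theories of our three orders are not arithmetical. Section~\ref{cuts}, which is independent
of Sections~\ref{pseudo}--\ref{finite}, proves Theorem~\ref{maincuts}.

\section{Basic Notions and Facts}\label{basics}

We follow the conventions of \cite{SIVS}, and refer to \cite{HP} for {\sf Q}, $\sot$, $\EA$
and $\BS$.

\subsection{Theories and Interpretations}
Theories are r.e.\ and have finite signature. Officially, signatures are relational and have
no $0$-ary predicates. Interpretations are multi-dimensional and parameter-free, and need not
preserve identity. We write $U\rhd V$ if $U$ interprets $V$, and $U\equiv V$ for mutual
interpretability. We write $U\rhd_{\sf loc}V$ if $U$ interprets every finitely axiomatized
subtheory of $V$. A theory is \emph{finite} if its degree is. A finite theory is mutually
interpretable with all its sufficiently large finitely axiomatized subtheories.

For a finitely axiomatized $A$ and a translation $\kappa$, the sentence $A^\kappa$ is the
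translation of the conjunction of the axioms of $A$, including the axioms of identity and
the non-emptiness of the domain. Thus $W\rhd A$ iff $W\vdash A^\kappa$ for some $\kappa$.
This is a $\Sigma_1$-condition.

The theories whose degrees we consider all interpret {\sf Q}, or equivalently $\sot$. In
particular, their models are infinite. So we may use piecewise interpretations, since pieces
can be marked by equality patterns in extra coordinates. We admit the inconsistent theory as
the top degree.\footnote{If one leaves it out, the only change needed in Theorem~\ref{main}
is to restrict the first quantifier in (c) to $w\not\geq a$.}

\subsection{Meets and Joins}
Take the signatures of $U$ and $V$ to be disjoint, and let ${\sf q}$ be a new unary
predicate. The theory $U\sqcap V$ says that the axioms of $U$ hold if $\exists x\,{\sf q}(x)$,
and that those of $V$ hold otherwise. Translating the sentence $\exists x\,{\sf q}(x)$ in one
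direction, and defining an interpretation by cases in the other, we find:

\begin{fact}\label{meet}
$W\rhd U\sqcap V$ iff there is a sentence $D$ such that $(W+D)\rhd U$ and
$(W+\neg D)\rhd V$.
\end{fact}

The operation $\sqcap$ preserves sequentiality and finite axiomatizability, and it gives the
meet in each of $\Glob$, $\Gseq$ and $\Gfin$. Let $U\sqcup V$ be the theory of the two-part
structures $\M\sqcup\N$, where $\M\models U$ and $\N\models V$ are put side by side with no
relations between them. This operation gives the join in $\Glob$ and in $\Gfin$. We will not
need the join of $\Gseq$, which is different.

\subsection{Sequential Theories}
A theory is \emph{sequential} if it interprets Adjunctive Set Theory by a one-dimensional,
unrelativized, identity-preserving interpretation. The theory $\sot$ is sequential and
finitely axiomatizable. The letters $P$ and $R$ range over $\Pi_1$-sentences, and
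\[ [P]:=\sot+P.\]
We regard negations of $\Sigma_1$-sentences and disjunctions of $\Pi_1$-sentences as $\Pi_1$.
If $P$ is false, then $[P]$ is inconsistent. The next fact is the Friedman characterization,
combined with a theorem of Wilkie and Paris. See \cite{Smo,WP87,Vis14}.

\begin{fact}\label{friedman}
We have $[P]\rhd[R]$ iff $\EA\vdash P\to R$. Every finitely axiomatized sequential theory is
mutually interpretable with some $[P]$.
\end{fact}

Next comes Visser's theorem. If $U$ is locally interpretable in one of its finitely
axiomatized subtheories, a sufficiently large such subtheory serves as $\widetilde U$. The
other case is \cite[Theorem 7.9]{SIVS}.

\begin{fact}\label{visser}
If $U$ is sequential and not finite, then there is a sequential $\widetilde U$ with
$\widetilde U\rhd_{\sf loc}U$ and $\widetilde U\nrhd U$.
\end{fact}

The last fact is due to Pudl\'ak \cite{Pud83}; see also \cite{MPS}. Since the notion of
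interpretation varies between the sources, we include a proof.

\begin{fact}\label{prime}
If $A$ is finitely axiomatized and sequential and $U\sqcup V\rhd A$, then $U\rhd A$ or
$V\rhd A$.
\end{fact}

\begin{proof}
Suppose that neither holds. Finitely many translations can be merged by cases. So, by
compactness, there are $\M\models U$ and $\N\models V$ in neither of which any translation
defines a model of $A$. Let $\mathcal A\models A$ be interpreted in $\M\sqcup\N$. In
$\M\sqcup\N$, every formula with variables $\vec x$ ranging over $\M$ and $\vec y$ ranging
over $\N$ is equivalent to a finite disjunction of \emph{rectangles}
$F(\vec x)\wedge G(\vec y)$, with $F$ evaluated in $\M$ and $G$ in $\N$. In particular,
$\mathcal A$ is covered by the ranges of finitely many definable maps
$f:X\times Y\to\mathcal A$, with $X$ definable in $\M$ and $Y$ definable in $\N$.

Suppose that some section $f(X,\vec b)$ and some section $f'(\vec a,Y')$ are both infinite.
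Given $r$, choose distinct elements $f(\vec x_i,\vec b)$ and distinct elements
$f'(\vec a,\vec y_i)$, for $i<r$. By sequentiality, some $c$ in $\mathcal A$ codes the set of
the $r$ pairs $\langle f(\vec x_i,\vec b),f'(\vec a,\vec y_i)\rangle$. The formula
$\langle f(\vec x,\vec b),f'(\vec a,\vec y)\rangle\in c$ holds of $(\vec x_i,\vec y_j)$ iff
$i=j$. So it needs at least $r$ rectangles. But the number of its rectangles has a bound
independent of $c$, a contradiction for large $r$.

By symmetry we may therefore assume that all sections $f(\vec a,Y)$ are finite. The
equivalence relation $f(\vec a,\vec y)=f(\vec a,\vec y\,')$ on $Y$ then has finitely many
classes. As it is given by a disjunction of rectangles, only finitely many such relations
occur when $\vec a$ varies. Hence $\mathcal A$ is covered by finitely many sections
$f(X,\vec b)$. Once the $\vec b$ are substituted, the relations of $\mathcal A$ are given on
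the sets $X$ by parameter-free formulas of $\M$. So $\M$ interprets $\mathcal A$ piecewise,
contrary to its choice.
\end{proof}

\section{Pseudocomplements}\label{pseudo}

We show that every pseudocomplement is of the form $[P]$, and that there are enough
pseudocomplements to approximate every $[P]$ from below. Both statements hold in each of our
three orders.

\begin{lemma}\label{pcfinite}
If $\sot\rhd U\sqcap V$, then there is an $R$ with $[R]\rhd U$ and $\sot\rhd[R]\sqcap V$.
Hence every pseudocomplement is the degree of some $[R]$.
\end{lemma}

\begin{proof}
By Fact~\ref{meet}, there is a $D$ with $(\sot+D)\rhd U$ and $(\sot+\neg D)\rhd V$. By the
same fact, $\sot\rhd(\sot+D)\sqcap V$. By Fact~\ref{friedman}, $\sot+D$ is mutually
interpretable with some $[R]$. The degree of $[R]$ belongs to all three orders. So, if $U$
is the pseudocomplement of $V$ in one of them, then $U\equiv[R]$.
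\end{proof}

In the next theorem it is important that $W$ need not be sequential.

\begin{theorem}\label{dense}
Suppose $W\nrhd[P]$. Then there is a $P'$ such that $[P]\rhd[P']$ and $W\nrhd[P']$, and such
that $[P']$ is a pseudocomplement in each of $\Glob$, $\Gseq$ and $\Gfin$.
\end{theorem}

\begin{proof}
Write $\neg P$ as $\exists x\,P_0(x)$, with $P_0$ in $\Delta_0$. Let
$\exists w\,{\sf tr}(w,s)$ be a truth predicate for $\Sigma_1$-sentences over $\EA$, with
${\sf tr}$ elementary. Choose a $\Delta_0$-formula ${\sf int}(u,s)$ such that, for every
$\Sigma_1$-sentence $S$, we have $W\rhd[\neg S]$ iff $\exists u\,{\sf int}(u,\gn S)$ is true.
By the Fixed Point Lemma for two sentences, there are $\Sigma_1$-sentences $E$ and $G$ such
that $\EA$ proves
\begin{align*}
E&\leftrightarrow\exists z\,({\sf alarm}(z)\wedge\forall x\leq z\,\neg P_0(x)),\\
G&\leftrightarrow\exists x\,(P_0(x)\wedge\forall z<x\,\neg\,{\sf alarm}(z)).
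\end{align*}
Here ${\sf alarm}(z)$ is the elementary formula saying that $z$ is a triple
$\langle y,\gn S,w\rangle$ such that:
\begin{itemize}
\item $S$ is a $\Sigma_1$-sentence and $y$ is an $\EA$-proof of $E\to\neg S$;
\item ${\sf tr}(w,\gn S)$;
\item there is no $u\leq y$ with ${\sf int}(u,\gn G)$.
\end{itemize}
By the least number principle for elementary formulas, $\EA$ proves
\begin{equation}\label{rosser}
\neg(E\wedge G),\qquad G\to\neg P,\qquad
(\neg P\vee\exists z\,{\sf alarm}(z))\to(E\vee G).
\end{equation}
We take $P':=\neg G$. By (\ref{rosser}) and Fact~\ref{friedman}, we have $[P]\rhd[\neg G]$.

\medskip\noindent
\emph{Claim 1: $W\nrhd[\neg G]$.} Otherwise ${\sf int}(\num u,\gn G)$ is true for some
standard $u$. Reason in $\EA$, and suppose $E$. Then there is an alarm
$\langle y,\gn S,w\rangle$, and necessarily $y<\num u$. So $y$ is one of finitely many
standard proofs, and we have its conclusion $E\to\neg S$. From ${\sf tr}(w,\gn S)$ we also
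have $S$. This is a contradiction.

Thus $\EA\vdash\neg E$. By (\ref{rosser}), we get $\EA\vdash\neg G\to P$. Hence
$W\rhd[\neg G]\rhd[P]$, contrary to our assumption.

\medskip\noindent
\emph{Claim 2: if $S$ is $\Sigma_1$ and $\EA\vdash E\to\neg S$, then $\EA\vdash S\to G$.}
Let $y$ be a proof of $E\to\neg S$. By Claim~1, no $u\leq y$ satisfies
${\sf int}(u,\gn G)$, and $\EA$ verifies this. So
$\EA\vdash S\to\exists z\,{\sf alarm}(z)$. By (\ref{rosser}), $\EA\vdash S\to(E\vee G)$.
Since $S$ provably excludes $E$, the claim follows.

\medskip\noindent
\emph{Claim 3: $[\neg G]$ is the pseudocomplement of $[\neg E]$.} By (\ref{rosser}) and
Facts~\ref{meet} and~\ref{friedman}, we have
$\sot\rhd[\neg G\vee\neg E]\rhd[\neg G]\sqcap[\neg E]$. Now let $U$ be any theory with
$\sot\rhd U\sqcap[\neg E]$. Lemma~\ref{pcfinite} gives an $R$ with $[R]\rhd U$ and
\[\sot\;\rhd\;[R]\sqcap[\neg E]\;\rhd\;[R\vee\neg E].\]
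So $\EA\vdash E\to R$. Claim~2, applied to $\neg R$, gives $\EA\vdash\neg G\to R$. Hence
$[\neg G]\rhd[R]\rhd U$.
\end{proof}

\begin{corollary}\label{semireg}
Every $[P]$ is semiregular in each of $\Glob$, $\Gseq$ and $\Gfin$.
\end{corollary}

\begin{proof}
By Theorem~\ref{dense}, any upper bound of the pseudocomplements below $[P]$ interprets
$[P]$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(a)}]
A finite sequential degree is semiregular by Fact~\ref{friedman} and
Corollary~\ref{semireg}. Suppose that $U$ is sequential and not finite, and take
$\widetilde U$ as in Fact~\ref{visser}. The pseudocomplements below $U$ are finite, by
Lemma~\ref{pcfinite}. So $\widetilde U$ interprets all of them. Since $\widetilde U\nrhd U$,
the degree of $U$ is not semiregular.
\end{proof}

\section{Sequentiality}\label{hide}

To identify the semiregular elements of $\Glob$ and $\Gfin$, we need substitutes for
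Fact~\ref{visser}. We show that a recursive sequence of finite degrees has a least upper
bound only if finitely many of its members already reach it.

\subsection{Hiding Theories by Counting}
A sentence of quantifier rank at most $\ell$ cannot tell $\ell$ objects from $\ell+1$. So we
can hide a relation from such sentences by coding its truth values with these two numbers.
Given theories $B_0,B_1,\ldots$ and $i\geq1$, we write $B_{<i}$ for
$B_0\sqcup\dots\sqcup B_{i-1}$.

\begin{lemma}\label{hiding}
Let $B_0,B_1,\ldots$ be a recursive sequence of consistent, finitely axiomatized theories
of a common signature $\Theta$, each interpreting {\sf Q}. There is a finite signature
$\Theta^+$ such that, for every recursive sequence $0<\ell_0<\ell_1<\cdots$, there is an
r.e.\ theory $V$ of signature $\Theta^+$ with the following properties.
\begin{enumerate}[\upshape i.]
\item $V\rhd B_i$, for all $i$.
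\item If $i\geq1$ and $C$ is a theorem of $V$ of quantifier rank at most $\ell_i$, then
$B_{<i}\rhd C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Theta$ contains a unary predicate ${\sf D}$ that, according to each
$B_i$, holds of everything. For each $k$-ary predicate ${\sf X}$ of $\Theta$ other than
identity, $\Theta^+$ has a $(k+1)$-ary predicate ${\sf X}^+$.

Given a $\Theta$-structure $\M$ and a number $\ell$, we form a $\Theta^+$-structure
$\M^{(\ell)}$. It consists of the elements of $\M$, called \emph{points}, and of new
elements, called \emph{tags}. For each ${\sf X}$ and each $k$-tuple $\vec x$ of points, there
are $\ell+1$ tags $z$ with ${\sf X}^+(\vec x,z)$ if $\M\models{\sf X}(\vec x)$, and $\ell$
such tags otherwise. Each tag belongs to just one pair $({\sf X},\vec x)$, and no further
relations hold.

Let $\tau_\ell$ be the translation whose domain consists of the $x$ for which there are
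exactly $\ell+1$ objects $z$ with ${\sf D}^+(x,z)$, and which reads ${\sf X}(\vec x)$ as:
there are more than $\ell$ objects $z$ with ${\sf X}^+(\vec x,z)$. Let $V$ be axiomatized by
the sentences $B_j^{\tau_{\ell_j}}$. Then (i) is clear. Moreover, whenever
$\M_j\models B_j$ for all $j$, the disjoint sum $\sum_j\M_j^{(\ell_j)}$ of
$\Theta^+$-structures is a model of $V$.

We turn to (ii). Suppose that $\M$ and $\M'$ are infinite and $\ell,\ell'\geq r$. Then
Duplicator wins the Ehrenfeucht game of length $r$ on $\M^{(\ell)}$ and $\M'^{(\ell')}$. She
maintains a finite bijection between points, which covers the chosen points and the tuples
to which the chosen tags belong. She answers a new tag by a new tag for the same predicate
and the corresponding tuple. There are at least $r$ of these.

Put $r:=\ell_i$, and let $\M_j\models B_j$ be arbitrary. In $r$ rounds at most $r$ summands
are visited. So $\sum_j\M_j^{(\ell_j)}$ satisfies the same sentences of rank at most $r$ as
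\[ \sum_{j<i}\M_j^{(\ell_j)}\;+\;r\text{ copies of }\M_0^{(r)}.\]
Hence $C$ holds in the displayed structure. This structure is defined in
$\M_0\sqcup\dots\sqcup\M_{i-1}$ by a piecewise translation that does not depend on the
$\M_j$. So $B_{<i}\rhd C$.
\end{proof}

\begin{theorem}\label{nosup}
Let $B_0,B_1,\ldots$ be a recursive sequence of finitely axiomatized theories of a common
signature, each interpreting {\sf Q}. Suppose that $U$ interprets every $B_i$ and that no
$B_{<i}$ interprets $U$. Then there is an r.e.\ theory $V$ that interprets every $B_i$, but
does not interpret $U$.
\end{theorem}

\begin{proof}
The $B_i$ are consistent, since no $B_{<i}$ interprets $U$. If some $B_{<i}$ interprets all
$B_j$, we take it for $V$. So suppose that none does.

By search, we find finitely axiomatized subtheories $A_i$ of $U$ with $A_i\rhd B_i$. Let
$\kappa_0,\kappa_1,\ldots$ enumerate the translations from the signature of $U$ to
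$\Theta^+$. Choose a recursive sequence $0<\ell_0<\ell_1<\cdots$ such that $\ell_i$ bounds
the quantifier ranks of the $A_i^{\kappa_k}$ for $k\leq i$. Let $V$ be given by
Lemma~\ref{hiding}.

Suppose that $\kappa_k$ interprets $U$ in $V$. Then, for all $i>k$, we have
\[ B_{<i}\;\rhd\; A_i^{\kappa_k}\;\rhd\; A_i\;\rhd\; B_i,\]
and so $B_{<i}\rhd B_{<i+1}$. It follows that $B_{<k+1}$ interprets all $B_j$, which we
excluded.
\end{proof}

In particular, the analogue of Visser's theorem holds in $\Glob$.

\begin{corollary}\label{nomin}
If $U$ interprets {\sf Q} and is not finite, then there is a $\widetilde U$ with
$\widetilde U\rhd_{\sf loc}U$ and $\widetilde U\nrhd U$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{nosup} to a recursive increasing sequence of finitely axiomatized
subtheories that interpret {\sf Q} and exhaust $U$.
\end{proof}

\subsection{Finitely Axiomatized Upper Bounds}
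In $\Gfin$ the upper bound must itself be finite. We obtain it by cutting off a uniform
family of models at the witness of a self-referential $\Sigma_1$-sentence. For similar uses
of such witnesses, see \cite{KV}.

\begin{theorem}\label{nosupfin}
Let $P_0,P_1,\ldots$ be a recursive sequence of $\Pi_1$-sentences and let $A$ be finitely
axiomatized. Suppose that no $[P_0]\sqcup\dots\sqcup[P_i]$ interprets $A$. Then there is a
finitely axiomatized theory that interprets every $[P_i]$, but does not interpret $A$.
\end{theorem}

\begin{proof}
Using the $\Sigma_1$-truth predicate, choose a $\Pi_1$-formula $\pi(x)$ such that
$\EA\vdash\pi(\num i)\leftrightarrow P_i$ for each $i$. So $[\pi(\num i)]\equiv[P_i]$.

For a $\Sigma_1$-sentence $S=\exists u\,S_0(u)$, we define a finitely axiomatized theory
$C_S$. Its signature provides an arithmetical structure ${\sf N}$ and, by means of predicates
with an extra argument, an arithmetical structure ${\sf F}_i$ and a partial map
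$g_i:{\sf N}\to{\sf F}_i$ for each $i$ in ${\sf N}$. The axioms say that ${\sf N}$ satisfies
$\sot$ and that, for every $i$ in ${\sf N}$ with $\forall u\leq i\,\neg S_0(u)$:
\begin{itemize}
\item ${\sf F}_i$ satisfies $\sot$;
\item $g_i$ is defined on $[0,i]$, and preserves zero and successor there;
\item ${\sf F}_i$ satisfies $\pi(g_i(i))$.
\end{itemize}
By the Fixed Point Lemma, choose $S$ such that $S$ is true iff $C_S\rhd A$.

Suppose that $S$ is true, with least witness $s$. Then the three conditions concern only
$i=0,\ldots,s-1$. So $[\pi(\num 0)]\sqcup\dots\sqcup[\pi(\num s)]$ interprets $C_S$: take the
first summand for ${\sf N}$ and the summand $[\pi(\num i)]$ for ${\sf F}_i$, and let $g_i$
send numerals to numerals. Since $C_S\rhd A$, this contradicts our assumption.

So $S$ is false and $C_S\nrhd A$. For each standard $i$, the theory $C_S$ now proves
$\forall u\leq\num i\,\neg S_0(u)$ in ${\sf N}$. Hence it proves that ${\sf F}_{\num i}$
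satisfies $\sot+\pi(\num i)$. So $C_S\rhd[P_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(b)}]
A finitely axiomatized sequential theory is semiregular by Fact~\ref{friedman} and
Corollary~\ref{semireg}, and join-irreducible by Fact~\ref{prime}.

Conversely, let $U$ be semiregular. Let $P_0,P_1,\ldots$ recursively enumerate the $P$ with
$U\rhd[P]$. By Lemma~\ref{pcfinite}, an upper bound of the $[P_i]$ is an upper bound of the
pseudocomplements below $U$. So it interprets $U$. By Theorem~\ref{nosup} in the case of
$\Glob$, and by Theorem~\ref{nosupfin} in the case of $\Gfin$, we find that
$U\equiv[P_0]\sqcup\dots\sqcup[P_i]$ for some $i$. If $U$ is also join-irreducible, then
$U\equiv[P_j]$ for some $j\leq i$.
\end{proof}

\section{Finite Axiomatizability}\label{finite}

\subsection{The Basic Idea}
Pseudocomplements only generate joins of sequential degrees, so arbitrary finite degrees
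need a different idea. We use the degrees $[P]$, which are now definable, to measure the
complexity of interpreting $U$. Fix $U$, and put
\[ X_W:=\{P\mid W\rhd U\sqcap[P]\}.\]
If $U$ is finite, then $X_W$ is r.e. If $U$ is not finite, we can let $W$ supply the axioms
of $U$ only for as long as a given program keeps running. This puts the complement of the
halting problem into $X_W$. Finally, the order can express that $X_W$ is r.e.

\subsection{The Main Theorem}

\begin{theorem}\label{enumerable}
Suppose that $U$ interprets {\sf Q}. Let $V$ and $W$ range over the r.e.\ theories that
interpret {\sf Q}. The following are equivalent.
\begin{enumerate}[\upshape 1.]
\item $U$ is finite.
\item For every $W$, the set $X_W$ is r.e.
\item For every $W$, there is a $V$ with $X_W=\{P\mid V\rhd[P]\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $(1)\Rightarrow(2)$ and $(3)\Rightarrow(2)$ hold because the interpretability of a
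finitely axiomatized theory is a $\Sigma_1$-condition.

\medskip\noindent
$(2)\Rightarrow(3)$. If $P$ is false, then $U\sqcap[P]\equiv U$. So, if $X_W$ has a false
member, then $W\rhd U$ and $X_W$ contains every $P$. In that case we take $V$ inconsistent.

Otherwise, let $P_0,P_1,\ldots$ recursively enumerate $X_W$. This set is non-empty, since
$W\rhd\sot$. Let $V$ be given by Lemma~\ref{hiding} for $B_i:=[P_i]$ and $\ell_i:=i+1$. Then
$V\rhd[P]$ for all $P$ in $X_W$. Conversely, suppose $V\rhd[P]$. By part (ii) of the lemma,
some $B_{<i}$ interprets $[P]$. By Fact~\ref{prime}, some $[P_j]$ does. Hence
$W\rhd U\sqcap[P_j]\rhd U\sqcap[P]$, and $P$ is in $X_W$.

\medskip\noindent
$(2)\Rightarrow(1)$. Suppose that (2) holds and that $U$ is not finite. Take $\widetilde U$
as in Corollary~\ref{nomin}. The set $X_{\widetilde U}$ is r.e. It has no false member,
because $\widetilde U\nrhd U$.

We construct a flexible formula in the manner of Kripke \cite{Kri}. By the Recursion
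Theorem, there is a $\Sigma_1$-formula
\[ E(x):=\exists z\,\bigl(x\leq z\wedge H(z,x)\wedge
   \forall z',x'\leq z\,(H(z',x')\to x'=x)\bigr),\]
where the $\Delta_0$-formula $H(z,x)$ says that $z$ is the pair of $x$ and a witness for
$\neg E(\num x)\in X_{\widetilde U}$. By the linearity of $\leq$, we have
\begin{equation}\label{disjoint}
\sot\vdash\neg(E(\num e)\wedge E(\num{e'}))\quad\text{for }e\neq e'.
\end{equation}
Suppose that some $H(z,e)$ is true, and consider the least such $z$. Then $E(\num e)$ is
true, so $\neg E(\num e)$ is a false member of $X_{\widetilde U}$. As this is impossible,
\begin{equation}\label{escape}
\widetilde U\nrhd U\sqcap[\neg E(\num e)]\quad\text{for all }e.
\end{equation}

Let $A$ be a finitely axiomatized subtheory of $U$ with an interpretation $N$ of $\sot$. We
write $E_e$ for $E(\num e)^N$. Note that $(A+\neg E_e)\rhd[\neg E(\num e)]$. Let
$C_0,C_1,\ldots$ recursively enumerate the axioms of $U$, and put
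\[ W:=A+\{E_e\to C_i\mid\text{the $e$-th program has not halted after $i$ steps}\}.\]
We claim that $\neg E(\num e)\in X_W$ iff the $e$-th program does not halt.

If the program does not halt, then $W+E_e$ proves all axioms of $U$, and
$(W+\neg E_e)\rhd[\neg E(\num e)]$. So $\neg E(\num e)\in X_W$, by Fact~\ref{meet}.

Suppose that the program halts after $s$ steps. Let $A':=A+\{C_i\mid i<s\}$. By
(\ref{disjoint}), the theory $A'+E_e$ proves all axioms of $W$. So, if $\neg E(\num e)$ were
in $X_W$, we would have $(A'+E_e)\rhd U\sqcap[\neg E(\num e)]$. We also have
\[(A'+\neg E_e)\;\rhd\;[\neg E(\num e)]\;\rhd\; U\sqcap[\neg E(\num e)].\]
Combining the two interpretations by cases, we would get $A'\rhd U\sqcap[\neg E(\num e)]$.
But $A'$ is a finitely axiomatized subtheory of $U$, so $\widetilde U\rhd A'$. This
contradicts (\ref{escape}).

The claim shows that $X_W$ is not r.e., contrary to (2).
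\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}(c)}]
By Theorem~\ref{main}(b) and Fact~\ref{friedman}, the formula ${\sf fs}$ defines the degrees
of the theories $[P]$. So the formula in (c) expresses condition (3) of
Theorem~\ref{enumerable}.
\end{proof}

\subsection{Some Consequences}

\begin{corollary}
Local interpretability is first-order definable without parameters in $\Glob$ and in
$\Gseq$. In particular, the local degrees of sequential theories, together with the
projection onto them, are interpretable in $\Gseq$.
\end{corollary}

\begin{proof}
In either order, $V\rhd_{\sf loc}U$ iff every finite degree below $U$ is below $V$.
\end{proof}

Shavrukov \cite{Sha}, building on Nies \cite{Nie}, proved that the lattice of
$\Sigma_1$-sentences modulo provable equivalence in a consistent r.e.\ extension of $\EA$ has
a non-arithmetical first-order theory. This now transfers to our orders.

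\begin{corollary}
The first-order theories of $\Glob$, $\Gseq$ and $\Gfin$ are not arithmetical.
\end{corollary}

\begin{proof}
In each of the three orders, the degrees of the $[P]$ form a definable suborder. By
Fact~\ref{friedman}, the map $[P]\mapsto\neg P$ is an isomorphism of this suborder with the
lattice of $\Sigma_1$-sentences modulo $\EA$.
\end{proof}

Our definitions use {\sf Q} as the least element, and they recognize sequentiality only for
finite degrees. We do not know whether these limitations can be removed.

\begin{question}
Is the degree of {\sf Q} definable in the interpretability order of all r.e.\ theories? Is
$\Gseq$ a definable subset of $\Glob$?
\end{question}

\section{The Intersection of all Definable Cuts}\label{cuts}

Visser obtained models with $\JM=\omega$ from the small-is-very-small principle and the
Omitting Types Theorem. We carry out such an argument with an arbitrary countable model of
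$\EA+\BS$ in the role of $\omega$. Collection enters in the same way as in the end-extension
constructions of Wilkie and Paris \cite{WP89}.

\subsection{Preliminaries}
The \emph{complexity} of a formula is its depth of quantifier alternations. A theory is
\emph{restricted} if its axioms have bounded complexity. We fix a $\Sigma^{\sf b}_1$-definition
of an axiom set for $U$. The formula ${\sf con}_x(U)$ says that there is no proof of a
contradiction from the axioms of $U$ with codes $\leq x$ in which all formulas have
complexity $\leq x$. We put $\mho_U:=\sot+\{{\sf con}_{\num n}(U)\mid n\in\omega\}$. By
\cite[Theorem 5.2]{SIVS}, for sequential $U$ we have
\begin{equation}\label{lower}
\JM\models\EA+\BS+\mho_U\quad\text{whenever }\M\models U.
\end{equation}

Fix a finitely axiomatized sequential theory $A$ with its interpretation of $\sot$. We treat
the numbers, modulo their identity relation, as a separate sort. A \emph{cut} is a formula
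that provably defines an initial segment of the numbers closed under the operations of
$\sot$. In every model, $\JM$ is the intersection of the extensions of these formulas. Bounded
formulas in the language of $\sot$ are called $\Delta_0$.

Let $F(\vec x)$ be a formula whose free variables range over numbers. Let $n_F$ be a bound,
computed from $F$, for the complexity of $A$ and of all instances of $F$ by binary numerals.
The $\Delta_0$-formula $\refu_F(p,\vec x)$ says that $p$ is a proof of a contradiction from
$A$ and the instance of $F$ by the numerals of $\vec x$, in which all formulas have
complexity at most $n_F$. It is one formula with the code of $F$ substituted, so it can be
used in fixed points. We need two standard facts about restricted provability.

\begin{fact}\label{restricted}\leavevmode
\begin{enumerate}[\upshape i.]
\item For every $F$ there is a cut $I$ such that
\[A\vdash\forall p,\vec x\in I\,(\refu_F(p,\vec x)\to\neg F(\vec x)).\]
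\item Suppose that $I$ is a cut, $D$ is $\Delta_0$, and
$A\vdash\forall\vec x,\vec y\in I\,(D(\vec x,\vec y)\to\neg F(\vec x))$. Then
$\EA\vdash D(\vec x,\vec y)\to\exists p\,\refu_F(p,\vec x)$.
\end{enumerate}
\end{fact}

Part (i) is reflection on a cut \cite[Theorem 2.17]{SIVS}, with the cut shortened so that
numerals denote their values. Part (ii) is formalized $\Sigma_1$-completeness \cite{WP87,HP}
followed by cut-elimination. Indeed, from $D(\vec x,\vec y)$, the theory $\EA$ obtains
$A$-proofs of a fixed standard complexity that the numerals of $\vec x,\vec y$ lie in $I$ and
satisfy $D$. Reducing the resulting refutation to complexity $n_F$ costs a standard number of
exponentiations \cite{Bus,Ger}.

\subsection{Restricted Theories}

\begin{theorem}\label{realize}
Let $\N$ be a countable model of $\EA+\BS$, and suppose that
$\N\models\neg\exists p\,\refu_F(p,\vec a)$. Then there is a model $\M$ of $A$ such that
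$\JM=\N$ and $\M\models F(\vec a)$.
\end{theorem}

\begin{proof}
Add a number constant for each element of $\N$. Let $T$ be the (not necessarily r.e.) set
consisting of $A$, the $\Delta_0$-sentences true in $\N$, and the sentences $b\in I$, for $b$
in $\N$ and $I$ a cut.

\medskip\noindent
\emph{Claim 1: $T+G(\vec b)$ is inconsistent iff $\N\models\exists p\,\refu_G(p,\vec b)$.}
If $p$ is such a refutation, then $T$ contains $\refu_G(p,\vec b)$ and puts $p,\vec b$ in
every cut. So $T\vdash\neg G(\vec b)$, by Fact~\ref{restricted}(i). Conversely, suppose
$T\vdash\neg G(\vec b)$. By compactness, there are a cut $I$ and a $\Delta_0$-formula $D$
with $\N\models D(\vec b,\vec c)$ for some $\vec c$, such that
$A\vdash\forall\vec x,\vec y\in I\,(D(\vec x,\vec y)\to\neg G(\vec x))$. Now apply
Fact~\ref{restricted}(ii).

\medskip\noindent
\emph{Claim 2: if $T+\exists v\leq d\;G(v,\vec b)$ is consistent, then so is
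$T+G(c,\vec b)$, for some $c$ in $\N$.} Otherwise, by Claim~1 and $\BS$, there is an $e$ such
that $\N\models\forall v\leq d\,\exists p\leq e\,\refu_G(p,v,\vec b)$. This sentence is in
$T$. Since $T$ puts $d,e,\vec b$ in every cut, Fact~\ref{restricted}(i) gives
$T\vdash\forall v\leq d\,\neg G(v,\vec b)$, a contradiction.

\medskip\noindent
\emph{Claim 3: if $T+\exists v\,G(v,\vec b)$ is consistent, then either
$T+\exists v\,(G(v,\vec b)\wedge v\notin I)$ is consistent for some cut $I$, or
$T+G(c,\vec b)$ is consistent for some $c$ in $\N$.} By the Fixed Point Lemma, choose $H$
with
\[ A\vdash H(\vec x)\leftrightarrow
   \exists v\,(G(v,\vec x)\wedge\exists p\leq v\,\refu_H(p,\vec x)).\]
Suppose first that $T+H(\vec b)$ has a model. Let $I$ be the cut for $H$ given by
Fact~\ref{restricted}(i). In the model, no $p$ in $I$ satisfies $\refu_H(p,\vec b)$. So the
witness $v$ of $H(\vec b)$ lies outside $I$, and the first alternative holds.

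Suppose next that $T\vdash\neg H(\vec b)$. By Claim~1, there is a $p$ in $\N$ such that
$\refu_H(p,\vec b)$ is in $T$. By the fixed point equation,
$T\vdash\forall v\,(G(v,\vec b)\to v<p)$. So Claim~2 gives the second alternative.

\medskip
By Claim~1, the theory $T+F(\vec a)$ is consistent. Claim~3, applied to formulas that have
$F(\vec a)$ as a conjunct, says that this theory locally omits the type
\[\{v\in I\mid I\text{ a cut}\}\cup\{v\neq c\mid c\text{ in }\N\}.\]
Let $\M$ be a model of $T+F(\vec a)$ that omits it. Since $\M\models T$, the constants give
an embedding of $\N$ in $\JM$. Since the type is omitted, the embedding is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{maincuts}(a)} and \textup{(b)}]
Part (a) follows from (\ref{lower}) and Theorem~\ref{realize}, with $A:=U$ and $F:=\top$.

For (b), write $U$ as $A+\{B(\num q)\mid q\in\omega\}$, with $A$ finitely axiomatized and
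sequential. This is possible by means of a partial truth predicate \cite[Section 4]{SIVS}.
Let $F(x):=\forall q\leq x\,B(q)$. Each $A+F(\num k)$ follows from finitely many axioms of
$U$. So $\EA+\mho_U\vdash\neg\exists p\,\refu_F(p,\num k)$, for every $k$.

Suppose that $C$ is not provable in $\EA+\BS+\mho_U$. By compactness, there is a countable
$\N\models\EA+\BS+\neg C$ with a non-standard element $a$ such that
$\N\models\neg\exists p\,\refu_F(p,a)$. Theorem~\ref{realize} gives $\M\models A+F(a)$ with
$\JM=\N$. As $a$ is non-standard, $\M\models U$. So $C\notin\mathfrak J_U$. The other
inclusion is (\ref{lower}).
\end{proof}

Since $\EA$ proves $\mho_{\sot}$, the sentences that hold in $\JM$ for \emph{every}
sequential model $\M$ are exactly the theorems of $\EA+\BS$.

\subsection{Unrestricted Theories}
Following \cite{Vis26}, call $U$ a \emph{Kraj\'{\i}\v{c}ek theory} if, for every
interpretation $N$ of $\sot$ in $U$, there is a $k$ with
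$U\vdash\neg\,{\sf con}^N_{\num k}(U)$. Every consistent, finitely axiomatized, sequential
theory has a consistent r.e.\ extension in the same language that is a Kraj\'{\i}\v{c}ek
theory. See \cite{Kra} and \cite[Section 3.1]{Vis26}. Visser used the standardness of the
numbers $k$ to show that the predicate logic of such an extension is $\Pi^0_2$-complete
\cite[Section 3.2]{Vis26}. We use it to define $\omega$ inside $\JM$, which gives
Theorem~\ref{maincuts}(c).

\begin{theorem}
For every r.e.\ sequential $U$, the set $\mathfrak J_U$ is $\Pi^1_1$. If $U$ is also a
consistent Kraj\'{\i}\v{c}ek theory, then $\mathfrak J_U$ is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
The class $\JM$ is defined by a recursive infinite conjunction. By the L\"owenheim--Skolem
Theorem for countable fragments of $\mathcal L_{\omega_1\omega}$, only countable models
matter. So $\mathfrak J_U$ is $\Pi^1_1$.

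Let $U$ be a consistent Kraj\'{\i}\v{c}ek theory and let $\M\models U$. We claim that
${\sf con}_x(U)$ defines $\omega$ in $\JM$. By (\ref{lower}), it holds of the standard
numbers. Let $a$ in $\JM$ be non-standard. Every cut contains a counterexample to
${\sf con}_k(U)$ for some standard $k$, and this is also a counterexample to
${\sf con}_a(U)$. Some cut satisfies $\mathrm I\Delta_0+\Omega_1$, so there is a least
counterexample to ${\sf con}_a(U)$. It lies in every cut. Hence
$\JM\models\neg\,{\sf con}_a(U)$, which proves the claim.

Consider a sentence $\forall X\,C(X)$, with $C$ arithmetical. Let $C^\ast(x)$ be obtained by
relativizing the quantifiers of $C$ to the formula just found, and by reading $t\in X$ as:
the $t$-th binary digit of $x$ is $1$. If $\forall X\,C(X)$ is true, then
$\forall x\,C^\ast(x)$ is in $\mathfrak J_U$, by the claim. Suppose that $C(X)$ fails for
some $X\subseteq\omega$. By compactness, $U$ has a model with an element $b$ that lies in all
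cuts and whose digits at the standard positions describe $X$. Then
$\JM\models\neg C^\ast(b)$. So $\Pi^1_1$-truth is many-one reducible to $\mathfrak J_U$.
\end{proof}

\end{document}
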